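\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\trace}{trace}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A criterion for moderate deviations]
{A criterion for the moderate deviation principle for ergodic Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give necessary and sufficient conditions for the moderate deviation
principle (MDP) for the family
$$
\frac1{b_t}\int_0^tH(X_s)ds,\qquad \sqrt{t\log t}\ll b_t\ll t,
$$
where $X$ is an arbitrary ergodic Markov process. We assume no irreducibility,
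small set, reversibility or spectral gap. The MDP holds for all bounded $H$ if
and only if every set of positive measure is reached by time $b_t$ outside an
event of negligible probability. This is also equivalent to an explicit rate of
mixing, and to the MDP from almost every initial point. For such a process, an
unbounded $H$ obeys the MDP if and only if it satisfies a crude law of large
numbers with the same speed. For reversible processes the criterion becomes an
inequality for the Dirichlet form, and the MDP for bounded $H$ at all scales is
equivalent to a spectral gap.
\end{abstract}

\section{Introduction}\label{sec-1}

We are interested in the moderate deviation principle (MDP) for the family
$(S_t/b_t)_{t\to\infty}$,
$$
S_t=\int_0^tH(X_s)ds .
$$
Here $X$ is a Markov process with an ergodic invariant probability $\mu$, and
$H$ is an $\mathbb R^q$-valued function with $\mu(H)=0$. The basic example of a
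scale is $b_t=t^\kappa$, $\frac12<\kappa<1$. The speed of the MDP is
$v_t=b_t^2/t$.

Guillin and Liptser \cite{GL} treat this problem for diffusions by the method
used for the central limit theorem. They write
$$
S_t=U(X_0)-U(X_t)+M_t ,
$$
with a corrector $U$ and a martingale $M$, and reduce the MDP to exponential
estimates for $U(X_t)$ and for $\langle M\rangle_t-tQ$. These estimates need
bounds on $U$ and $\nabla U$, and they have to be checked anew for each model.
This leaves a general question: which Markov processes, and which $H$, obey the
MDP?

Let $\tau_A$ be the first time at which an independent Poisson clock rings while
$X$ is in the set $A$. Consider the conditions
\begin{align}
&\lim_{t\to\infty}\frac1{v_t}\log P_\mu(\tau_A>b_t)=-\infty
&&\text{for every $A$ with $\mu(A)>0$},\label{hit}\\
&\lim_{t\to\infty}\frac1{v_t}\log P_\mu\big(\|S_{b_t}\|>Cb_t\big)=-\infty
&&\text{for some $C<\infty$}.\label{lln}
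\end{align}
We prove that, \emph{for every ergodic Markov process, $H$ and all its bounded
perturbations obey the MDP if and only if \eqref{hit} and \eqref{lln} hold.}
Neither condition involves the corrector or the variance $Q$, whose existence is
part of the conclusion. For bounded $H$, \eqref{lln} is automatic. We also show
that \eqref{hit} is equivalent to a rate of strong mixing, and to the MDP for
bounded $H$ from almost every initial point.

For independent summands the exact condition is due to Ledoux \cite{Le}; see also
\cite{EL}. For Harris recurrent processes the MDP was obtained by regeneration in
\cite{dA,dAC,DG,G,DGM}. The closest predecessor of this paper is Chen and Guillin
\cite{CG}, who gave necessary and sufficient conditions for Harris chains. In
that setting the link between return times and strong mixing goes back to
Bolthausen \cite{Bo}, so our criteria are in substance known there. For finite
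chains, mixing times are compared with hitting times of large sets in
\cite{Ol,PS}. What happens beyond the Gaussian range is described, for
one-dimensional diffusions, in \cite{BBLZ}.

Regeneration is typically unavailable in infinite dimension, where transition
laws are singular. Without it we know only of sufficient conditions. Wu
\cite{Wu1} assumes an eigenvalue gap, and Gao \cite{Gao} treats unbounded $H$
under hypercontractivity-type assumptions. Merlev\`ede, Peligrad and Rio
\cite{MPR1,MPR2} treat stationary mixing sequences. Their results give the
sufficiency of stretched exponential mixing rates under $P_\mu$, and lose
logarithmic factors when $b_t$ is close to $t$. To our knowledge, outside the
Harris class the following are new: the necessity, the criterion by hitting
times and its equivalence with mixing, the equivalence of stationary and fixed
initial conditions, and the exact condition on $H$.

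Three observations replace regeneration.

1) An estimate of $\tau_A$ that holds for each $A$ separately is automatically
uniform over all sets of nearly full measure.

2) This uniformity lets us prune any large set to a slightly smaller set $A$
such that the estimate for the return to $A$ holds from \emph{every} point of $A$
(Lemma \ref{lem-prune}). We can arrange in advance that on $A$ the corrector is
bounded and the variance is already averaged. The returns to $A$ then cut $M$
into increments which are dependent but have uniformly controlled conditional laws.

3) The same uniformity excludes almost invariant sets, by an argument of Jones
and Schmidt \cite{JS}. This leads to a rate of mixing (Theorem \ref{theo-mix}),
and hence to the corrector.

The results have two limits. We do not treat scales $b_t=O(\sqrt{t\log t})$. Also,
a particular $H$ may obey the MDP when \eqref{hit} fails, for instance a bounded
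coboundary. The theorem then says that the MDP for $H$ is destroyed by some
bounded perturbation.

Section \ref{sec-2} contains the notation and the basic sufficiency theorem. The
criteria and examples are stated in Section \ref{sec-3} and proved in Section
\ref{sec-4}. Section \ref{sec-5} gives a statistical application. The tools
concerning hitting times are in Appendix \ref{sec-A}.

\section{Preliminaries}\label{sec-2}

The following notation and assumptions are used throughout.

\smallskip
- $X$ is a homogeneous Markov process with right-continuous paths in a Polish
space. Its laws are $P_x$ and $P_\nu$, its semigroup is $P^{(t)}$ and its generator is
$\mathscr L$. The probability $\mu$ is invariant and ergodic. All sets and
functions are Borel.

\smallskip
- $\|\cdot\|$ is the Euclidean or operator norm, $\|\cdot\|_p$ is the norm of
$L^p(\mu)$, and $^*$ denotes transposition. A function $H$ is \emph{centred} if
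it is $\mu$-integrable and $\mu(H)=0$.

\smallskip
- $0=T_0<T_1<\dots$ is a Poisson process of rate one, independent of $X$. Thus
$P(T_n\notin[n/2,2n])\le2e^{-cn}$ for some $c>0$.

\smallskip
- $Y_k=X_{T_k}$ is an ergodic Markov chain with the kernel
$R=\int_0^\infty e^{-t}P^{(t)}dt=(I-\mathscr L)^{-1}$, and $\mathscr G_k$ is
generated by $X$ and the clock up to time $T_k$. From almost every $x$, the
chain never visits a given $\mu$-null set, so we ignore such sets.

\smallskip
- $\sigma_A=\min\{k\ge1:Y_k\in A\}$ and $\tau_A=T_{\sigma_A}$. Hence
\begin{equation}\label{clock}
P(\tau_A>s\,|\,X)=\exp\Big(-\int_0^s1_A(X_u)du\Big).
\end{equation}

- $\alpha(n)=\sup_{|f|\le1}\|R^nf-\mu(f)\|_1$. Up to a constant factor this is the
strong mixing coefficient of $Y$.

\smallskip
- A \emph{scale} is a continuous positive function $b_t$, $t\ge1$, such that
$\theta_t=b_t/t$ is nonincreasing, $v_t=b_t^2/t$ is nondecreasing,
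$\theta_t\to0$ and $v_t/\log t\to\infty$.

\smallskip
- $g$ is defined by $g(b_t)=v_t$. We extend $g$ to $[0,b_1]$, and $v$ to $[0,1]$,
linearly from the value $0$ at $0$. If $b_t=t^\kappa$, then $g(s)=s^{2-1/\kappa}$
for $s\ge1$.

\medskip
Call $\gamma:\mathbb R_+\to\mathbb R_+$ a \emph{gauge} if $\gamma(0)=0$, $\gamma$ is
nondecreasing, $\gamma(s)/s$ is nonincreasing and tends to $0$, and
$\gamma(s)/\log s\to\infty$. Both $g$ and $v$ are gauges. A gauge is subadditive,
and $\gamma(Ls)\le L\gamma(s)$ for $L\ge1$. Note also that
\begin{equation}\label{tilt}
\theta_ts\le g(s)\quad\text{for }s\le b_t .
\end{equation}

A function $p(s)\ge0$ is \emph{$\gamma$-negligible} if
$\log p(s)/\gamma(s)\to-\infty$ as $s\to\infty$. This property is preserved by
sums, by polynomial factors and by linear changes of $s$, and $e^{-cs}$ has it.
The tail $P(Z>s)$ is $\gamma$-negligible if and only if $Ee^{K\gamma(Z)}<\infty$
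for all $K$. A function $p(s)$ is $g$-negligible if and only if $p(b_t)$ is
$v$-negligible. In that case $p$ itself is also $v$-negligible.

For a nonnegative definite matrix $Q$ with pseudoinverse $Q^\oplus$, put
$J(y)=\frac12y^*Q^\oplus y$ if $y$ is in the range of $Q$, and $J(y)=\infty$
otherwise. We say that $H$ \emph{obeys the MDP} under $P$ if, for some $Q$, the
family $S_t/b_t$ satisfies the large deviation principle with speed $v_t$ and
rate function $J$. We say that $H$ obeys the \emph{path MDP} if
$(S_{ut}/b_t)_{u\le1}$ satisfies it in $C([0,1];\mathbb R^q)$. The rate function
is then $\int_0^1J(\dot\phi_u)du$ for absolutely continuous $\phi$ with
$\phi_0=0$, and $\infty$ for other $\phi$.

We shall use a uniform version of \eqref{hit}.

\medskip
$\mathbf{(U_\gamma)}$ For every $K$ there are $\eps>0$ and $C<\infty$ such that
$$
P_\mu(\sigma_A>n)\le Ce^{-K\gamma(n)}\quad\text{for all $n\ge0$ and all $A$ with }
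\mu(A^c)\le\eps .
$$

The sufficiency parts of all our results come from the next theorem.

\begin{theorem}\label{theo-main}
Let $H$ be centred. Assume

{\rm (i)} $\mathbf{(U}_g\mathbf{)}$ holds;

{\rm (ii)} $P_\mu(\|S_s\|>Cs)$ is $g$-negligible for some $C$.

\noindent Then $U=\sum_{n\ge1}R^nH$ converges in every $L^p(\mu)$, $p<\infty$, and
solves $\mathscr LU=-H$ in $L^1(\mu)$. The limit $Q=\lim t^{-1}E_\mu S_tS_t^*$
exists, and $H$ obeys the MDP under $P_\mu$ with this $Q$. If moreover

{\rm (ii$'$)} $P_\mu(\sup_{u\le s}\|S_u\|>Cs)$ is $g$-negligible for some $C$,

\noindent then $H$ obeys the path MDP under $P_\mu$, and under $P_x$ for almost
every $x$.
\end{theorem}

\begin{proof}
\underline{Step 1. Tails.}
For $u\le s$, the increment $S_{u+s}-S_u$ has the law of $S_s$ under $P_\mu$. So
(ii) implies that
\begin{equation}\label{pi}
\pi(s):=\sup_{u\le s}P_\mu(\|S_u\|>3Cs)\quad\text{is $g$-negligible}.
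\end{equation}
Put $\zeta_n=\max_{k\le n}(T_k+\|S_{T_k}\|)$ and $C'=2+6C$. Conditioning on the
clock gives
$$
P_\mu(\zeta_n>C'n)\le P(T_n>2n)+n\pi(2n),
$$
which is $g$-negligible. For a set $A$ and an integer $m\ge1$, let
$$
\rho=\rho(A,m)=\min\{k\ge m:Y_k\in A\}.
$$
We have $P_\mu(\rho>n)=P_\mu(\sigma_A>n-m+1)$ for $n\ge m$, and
$$
P_\mu(\zeta_\rho>C'n)\le P_\mu(\zeta_n>C'n)+P_\mu(\rho>n).
$$
Apply (i) with the constant $C'K+1$. We find that for every $K$ there is
$\eps>0$, independent of $m$, such that
\begin{equation}\label{unif}
\sup_{\mu(A^c)\le\eps}E_\mu e^{Kg(\zeta_\rho)}<\infty\ \text{ for every }m,\qquad
\sup_{\mu(A^c)\le\eps}\sum_{n\ge1}P_\mu(\sigma_A>n)^{1/2}<\infty .
\end{equation}

\underline{Step 2. The corrector.}
By Step 1, $S_{T_1}$ has moments of all orders. Hence the centred function
$h(x)=RH(x)=E_xS_{T_1}$ belongs to every $L^p(\mu)$, $p<\infty$. Truncating $h$ at
level $n$, we get
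$$
\|R^nh\|_p\le c\,n\,\alpha(n)^{1/p}+2\|h1_{\{\|h\|>n\}}\|_p ,
$$
with $c$ depending only on $q$. By Theorem \ref{theo-mix} the right side is
summable. So $U=\sum_{n\ge0}R^nh$ converges and $U=R(H+U)$, that is,
$\mathscr LU=-H$. The sequence
$$
M_k=S_{T_k}+U(Y_k)-U(Y_0)
$$
is a $(\mathscr G_k)$-martingale. Put $\Gamma(x)=E_xM_1M_1^*$ and $Q=\mu(\Gamma)$.
Then $G:=1+\trace\Gamma\in L^2(\mu)$. By the ergodic theorem,
$m^{-1}\sum_{k<m}R^k\Gamma\to Q$ in $L^2(\mu)$.

Clearly $n^{-1}E_\mu S_{T_n}S_{T_n}^*\to Q$. By \eqref{pi},
$\sup_{u\le1}E_\mu\|S_u\|^3<\infty$. So the ergodic theorem gives, for each
$\delta>0$, a bound $E_\mu\|S_u\|^2\le\delta u^2+C_\delta$. For $n=\lfloor t\rfloor$ we have
$E(T_n-t)^2=O(t)$, and therefore $E_\mu\|S_{T_n}-S_t\|^2=o(t)$. Thus
$t^{-1}E_\mu S_tS_t^*\to Q$.

\smallskip
\underline{Step 3. Choice of a set.}
Fix an integer $j\ge8$, and take $\eps$ from \eqref{unif} with $K=j^2$. Put
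$$
V_A(x)=E_xe^{j^2g(\zeta_\rho)},\qquad\Psi_A(x)=E_x\sum_{m\le k<\rho}G(Y_k).
$$
If $\mu(A^c)\le\eps$, the Cauchy--Schwarz inequality gives
$$
\mu(\Psi_A)\le\|G\|_2\sum_{n\ge1}P_\mu(\sigma_A>n)^{1/2}\le C_1,
$$
where $C_1$ depends on neither $A$ nor $m$. Choose $m\ge4jC_1/\eps$ so large that
the set
$$
A_0=\Big\{\|U\|\le m,\ \Big\|\frac1m\sum_{k<m}R^k\Gamma-Q\Big\|\le\frac1j\Big\}
$$
has $\mu(A_0^c)\le\eps/2$. For this $m$, let $C_2$ be the first supremum in
\eqref{unif}. The functions
$$
\Phi_A=\max\big(j\Psi_A/m,\ \eps V_A/(4C_2)\big)
$$
satisfy the assumptions of Lemma \ref{lem-prune}, by Markov's inequality and
monotone convergence. We obtain $A\subset A_0$ with $\mu(A^c)\le\eps$ and
$\Phi_A\le1$ on $A$.

From now on $A$, $m$ and $\rho$ are these objects. They depend on $j$. By optional
stopping, $E_xT_\rho=E_x\rho$ and $E_xM_\rho M_\rho^*=E_x\sum_{k<\rho}\Gamma(Y_k)$.
Hence, for all $x\in A$,
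\begin{equation}\label{block}
\begin{gathered}
E_xe^{j^2g(\zeta_\rho)}\le4C_2/\eps,\qquad m\le E_xT_\rho\le m+m/j,\\
E_xM_\rho=0,\qquad\|E_xM_\rho M_\rho^*-mQ\|\le2m/j,\qquad
\|M_\rho\|\le\zeta_\rho+2m .
\end{gathered}
\end{equation}

\underline{Step 4. Exponential moments of one block.}
Write $\theta=\theta_t$ and $\chi=1_{\{\zeta_\rho\le b_t/j\}}$, and let $x\in A$.
Let $\eta$ be either $\lambda^*M_\rho$ with $\|\lambda\|\le j$, or
$T_\rho-E_xT_\rho$. In both cases $E_x\eta=0$ and $|\eta|\le j(\zeta_\rho+2m)$.

On $\{\chi=1\}$, \eqref{tilt} gives
$e^{\theta|\eta|}\le e^{2jm\theta}e^{jg(\zeta_\rho)}$. Since $j<j^2$, \eqref{block} shows
that $E_x[|\eta|^3e^{\theta|\eta|}\chi]$ is bounded. All moments of $\zeta_\rho$ are
bounded too, so
$$
E_x[(|\eta|+\eta^2)(1-\chi)]=O(b_t^{-2})=O(\theta^2).
$$
Using $|e^y-1-y-y^2/2|\le|y|^3e^{|y|}$, we conclude that
\begin{equation}\label{lap}
\log E_xe^{\theta\eta\chi}=\tfrac12\theta^2E_x\eta^2+O(\theta^3).
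\end{equation}
The constant in $O(\cdot)$ depends on $j$, but not on $x\in A$ or $\lambda$.

\smallskip
\underline{Step 5. Cutting the path into blocks.}
Let $\nu=\mu$, or let $\nu=\delta_x$ where $E_xe^{j^2g(\zeta_\rho)}<\infty$ for every $j$.
Almost every $x$ has this property. Put $\rho_0=\rho$ and
$$
\rho_i=\min\{k\ge\rho_{i-1}+m:Y_k\in A\}.
$$
Given $\mathscr G_{\rho_{i-1}}$, the piece of path between $T_{\rho_{i-1}}$ and
$T_{\rho_i}$ is a copy of the initial piece, started at a point of $A$. Denote by
$Z_i$, $\xi_i$ and $\ell_i$ the values on this piece of $\zeta_\rho$, $M_\rho\chi$ and
$(T_\rho-E_{Y_0}T_\rho)\chi$ respectively. Put $Z_0=\zeta_\rho$ and
$$
\mathfrak A=\Big\{\max_{0\le i\le2t/m}Z_i\le\frac{b_t}j,\quad
\max_{n\le2t/m}\Big|\sum_{i=1}^n\ell_i\Big|\le\frac tj\Big\}.
$$
We have $j^2g(b_t/j)\ge jv_t$. So Markov's inequality, \eqref{lap} and the maximal
inequality for positive supermartingales give
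$$
P_\nu(\mathfrak A^c)\le C_j\,t\,e^{-jv_t}+2e^{-b_t/j+C_jv_t},
$$
where $C_j$ depends on $j$ and $\nu$. Recall that $b_t/v_t\to\infty$. Thus there is
$t_j$ such that, for $t\ge t_j$,
$$
P_\nu(\mathfrak A^c)\le e^{-jv_t/2},\qquad 2m\le b_t/j\le t/j,
$$
and, by \eqref{block} and \eqref{lap}, for $\|\lambda\|\le j$,
\begin{equation}\label{cum}
\Big|\log E_\nu\big(e^{\theta\lambda^*\xi_i}\,|\,\mathscr G_{\rho_{i-1}}\big)
-\frac{m\theta^2}2\lambda^*Q\lambda\Big|\le\frac{m\theta^2(\|\lambda\|^2+1)}j .
\end{equation}

Let $\Xi_t(u)$, $u\in[0,2]$, be the polygonal line with
$\Xi_t(nm/t)=b_t^{-1}\sum_{i=1}^n\xi_i$. Let $\widehat S_s=S_{T_k}$ for
$T_k\le s<T_{k+1}$. On $\mathfrak A$ we have $|T_{\rho_n}-nm|\le4t/j$ for all
$n\le2t/m$. So every $s\le t$ either precedes $T_{\rho_0}$, in which case we put
$n=0$, or lies in $[T_{\rho_n},T_{\rho_{n+1}})$ with $n+1\le2t/m$. In both cases
$|s-nm|\le5t/j$ and, since $\|U\|\le m$ on $A$,
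$$
\Big\|\widehat S_s-\sum_{i=1}^n\xi_i\Big\|\le\frac{2b_t}j+2m\le\frac{3b_t}j .
$$
Writing $\osc_r$ for the modulus of continuity with step $r$, we obtain
\begin{equation}\label{close}
\sup_{u\le1}\big\|\widehat S_{ut}/b_t-\Xi_t(u)\big\|\le3/j+\osc_{5/j}(\Xi_t)
\quad\text{on }\mathfrak A .
\end{equation}

\underline{Step 6. The MDP for $\Xi_t$.}
Now let $j=j(t)\to\infty$ so slowly that $t\ge t_{j(t)}$. The steps of $\Xi_t$ are
at most $2/j$ in norm, and $m/t\to0$. By \eqref{cum} and successive conditioning,
for $0=u_0<\dots<u_k\le2$,
$$
\frac1{v_t}\log E_\nu\exp\Big(v_t\sum_l\lambda_l^*\big(\Xi_t(u_l)-\Xi_t(u_{l-1})\big)\Big)
\to\frac12\sum_l(u_l-u_{l-1})\lambda_l^*Q\lambda_l .
$$
The limit is finite and smooth, also for singular $Q$. So the G\"artner--Ellis
theorem gives the large deviation principle for the finite-dimensional
distributions. By \eqref{cum} and the maximal inequality, for some $c>0$,
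\begin{equation}\label{osc}
\varlimsup_{t\to\infty}\frac1{v_t}\log P_\nu\big(\osc_r(\Xi_t)>\delta\big)\le-\frac{c\delta^2}r,
\qquad\delta>0,\ 0<r\le1 .
\end{equation}
Thus $\Xi_t$ is exponentially tight in the space of continuous functions. As in
the proof of Mogulskii's theorem \cite[\S5.1]{DZ}, it follows that $\Xi_t$
satisfies the large deviation principle with the rate function
$\int J(\dot\phi_u)du$. By \eqref{close} and \eqref{osc}, the processes
$(\widehat S_{ut}/b_t)_{u\le1}$ and $(\Xi_t(u))_{u\le1}$ are exponentially equivalent
in the uniform norm.

\smallskip
\underline{Step 7. Return to $S$.}
Given the clock, $S_t-\widehat S_t$ has under $P_\mu$ the law of $S_u$, where $u$ is
the time since the last ring. Hence, for $\delta>0$,
$$
P_\mu\big(\|S_t-\widehat S_t\|>3C\delta b_t\big)\le e^{-\delta b_t}+\pi(\delta b_t),
$$
which is $v$-negligible. This proves the MDP under $P_\mu$.

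Assume (ii$'$), and put $\omega_k=\sup_{T_k\le s\le T_{k+1}}\|S_s-S_{T_k}\|$. The
$P_\mu$-tail of $\omega_k$ does not depend on $k$ and is $g$-negligible. So, for
$\nu=\mu$ and for almost every $\delta_x$,
$$
\sum_{k\ge0}(k+1)^{-2}E_\nu e^{Kg(\omega_k)}<\infty\quad\text{for all }K .
$$
It follows that $P_\nu(\max_{k\le2t}\omega_k>\delta b_t)$ is $v$-negligible, and then
so is $P_\nu(\sup_{s\le t}\|S_s-\widehat S_s\|>\delta b_t)$. The path MDP follows.
\end{proof}

\section{Main results}\label{sec-3}

\subsection{Bounded functions}
For a law $P$ and a centred $H$, put
$$
I_P(L)=-\varlimsup_{t\to\infty}\frac1{v_t}\log P(\|S_t\|\ge Lb_t).
$$
The MDP under $P$ gives $I_P(L)\ge L^2/(2\|Q\|)$. So it implies the much weaker
property

\medskip
$\mathbf{(T)}$ \ $I_P(L)/L\to\infty$ as $L\to\infty$.

\begin{theorem}\label{theo-1}
For every ergodic Markov process and every scale, the following are equivalent.

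{\rm (a)} Every bounded centred real $H$ obeys the MDP under $P_\mu$.

{\rm (b)} Every such $H$ obeys the MDP under $P_x$ for almost every $x$.

{\rm (c)} $\lim\limits_{t\to\infty}v_t^{-1}\log P_\mu(\tau_A>b_t)=-\infty$ whenever $\mu(A)>0$.

{\rm (d)} $\lim\limits_{t\to\infty}v_t^{-1}\log\alpha(\lfloor b_t\rfloor)=-\infty$.

\noindent They are also equivalent to each of the statements {\rm (a$'$)} and
{\rm (b$'$)} obtained from {\rm (a)} and {\rm (b)} by replacing the MDP with
$\mathbf{(T)}$.
\end{theorem}

For $b_t=t^\kappa$, condition (d) reads $n^{1/\kappa-2}\log\alpha(n)\to-\infty$. Since
$R^n=EP^{(T_n)}$, we have
\begin{equation}\label{semi}
\alpha(n)\le4e^{-cn}+\sup_{|f|\le1}\|P^{(n/2)}f-\mu(f)\|_1 .
\end{equation}
So (d) can be checked by any estimate of convergence to equilibrium.

\begin{corollary}\label{cor-1}
Every bounded centred $H$ obeys the MDP under $P_\mu$ at every scale if and only
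if $\alpha(n)$ decays exponentially.
\end{corollary}

\subsection{Unbounded functions}
We introduce two assumptions on $H$.

\medskip
$\mathbf{(A_H)}$ \ For some $C$,
$\lim\limits_{t\to\infty}v_t^{-1}\log P_\mu(\|S_{b_t}\|>Cb_t)=-\infty$.

\medskip
$\mathbf{(A'_H)}$ \ For some $C$,
$\lim\limits_{t\to\infty}v_t^{-1}\log P_\mu(\sup_{s\le b_t}\|S_s\|>Cb_t)=-\infty$.

\begin{theorem}\label{theo-2}
Let $X$ satisfy the conditions of Theorem {\rm\ref{theo-1}}, and let $H$ be any
centred $\mathbb R^q$-valued function.

{\rm 1)} $H$ obeys the MDP under $P_\mu$ if and only if $\mathbf{(A_H)}$ holds.

{\rm 2)} The path MDP under $P_\mu$, the path MDP under $P_x$ for almost every $x$,
and $\mathbf{(A'_H)}$ are equivalent.

\noindent In both cases $Q=\lim t^{-1}E_\mu S_tS_t^*$.
\end{theorem}

\begin{remark}
Property $\mathbf{(T)}$ is preserved by differences of functions, and
$\mathbf{(A_H)}$ is preserved by bounded perturbations of $H$. So the two theorems
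give the statement announced in the Introduction: for any ergodic Markov process,
$H+f$ obeys the MDP under $P_\mu$ for all bounded centred $f$ if and only if
\eqref{hit} and \eqref{lln} hold.
\end{remark}

\subsection{Reversible model}
Let $X$ be a $\mu$-symmetric right process with Dirichlet form $\mathscr E$. For a
symmetric diffusion with diffusion matrix $a$, this form is
$\mathscr E(f)=\frac12\int\nabla f\,a\,\nabla f^*d\mu$. Let $F\ge1$ be
$\mu$-integrable, and suppose that $\int_0^tF(X_s)ds<\infty$ $P_x$-a.s. for all $x$
and $t$. Put $\widetilde\mu=F\mu/\mu(F)$. Let $\beta(s)$ be the best constant in the
inequality
$$
\Var_{\widetilde\mu}(f)\le\beta(s)\,\mathscr E(f)+s\|f\|_\infty^2
$$
for bounded $f$ in the domain of $\mathscr E$. For $F=1$ this is the weak
Poincar\'e inequality of R\"ockner and Wang \cite{RW}.

\begin{theorem}\label{theo-3}
Every centred $H$ with $H/F$ bounded obeys the MDP under $P_\mu$ if and only if
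\begin{equation}\label{wpi}
\lim_{t\to\infty}\frac{b_t}t\,\beta(e^{-Kv_t})=0\quad\text{for every }K>0 .
\end{equation}
This holds at every scale if and only if $\beta(0)<\infty$. In particular, the MDP
for all bounded $H$ at all scales is equivalent to a spectral gap.
\end{theorem}

For $b_t=t^\kappa$, condition \eqref{wpi} reads
$\beta(s)=o\big((\log\frac1s)^{(1-\kappa)/(2\kappa-1)}\big)$ as $s\to0$.

\subsection{Examples}

\begin{example}
The nonlinear models of \cite{GL} and its stable controllable linear model are
exponentially ergodic. So is the nonlinear Langevin equation under the Lyapunov
conditions of \cite{Wu2}. By \eqref{semi}, (d) holds for them at every scale.
Hence $\mathbf{(A_H)}$ is the exact condition on a centred function $H$ for the MDP
under $P_\mu$. No estimate of $\nabla U$ and no smoothness of $H$ is needed.
\end{example}

\begin{example}
Let $X$, not necessarily reversible, satisfy the logarithmic Sobolev inequality
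$\operatorname{Ent}_\mu(f^2)\le-c\,\mu(f\mathscr Lf)$. An example is the
Ornstein--Uhlenbeck process on $\mathbb R^{\mathbb N}$, which has no small set of
positive measure. We claim that a centred $H$ obeys the path MDP under the tail
condition for independent summands \cite{Le}:
$$
\lim_{t\to\infty}v_t^{-1}\log\mu(\|H\|>b_t)=-\infty .
$$

Condition (d) follows from the Poincar\'e inequality. For bounded $V$, the
Feynman--Kac estimate of \cite{Wu3} and the entropy inequality give
$$
E_\mu\exp\int_0^sV(X_u)du\le\exp\Big(\frac sc\log\mu(e^{cV})\Big).
$$
Take $s=b_t$ and $V=K\theta_t\|H\|1_{\{\|H\|\le b_t\}}$. By \eqref{tilt},
$V\le Kg(\|H\|)$. Dominated convergence then bounds the right side by
$\exp\big(Kv_t(\mu(\|H\|)+o(1))\big)$. So the integral of
$\|H\|1_{\{\|H\|\le b_t\}}$ along the path up to time $b_t$ exceeds
$(\mu(\|H\|)+1)b_t$ with $v$-negligible probability. By Markov's inequality, the
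integral of the remaining part exceeds $b_t$ with probability at most
$\mu(\|H\|1_{\{\|H\|>b_t\}})$, which is also $v$-negligible. This proves
$\mathbf{(A'_H)}$.
\end{example}

\section{Proofs of the results of Section \ref{sec-3}}\label{sec-4}

We begin with two lemmas.

\begin{lemma}\label{lem-lln}
If $H$ satisfies $\mathbf{(T)}$ under $P_\mu$, then $P_\mu(\|S_s\|\ge\delta s)$ is
$g$-negligible for every $\delta>0$.
\end{lemma}

\begin{proof}
Fix $L\ge1$ and write $s=Lb_t$. For large $t$ we have $s\le t$, and so
$b_{t+s}\le2b_t$. Since $S_{t+s}-S_s$ has the law of $S_t$,
$$
P_\mu(\|S_s\|\ge\delta s)\le P_\mu\big(\|S_t\|\ge\tfrac14\delta Lb_t\big)
+P_\mu\big(\|S_{t+s}\|\ge\tfrac14\delta Lb_{t+s}\big).
$$
Now $v_{t+s}\ge v_t\ge g(s)/L$. Therefore
$$
\varlimsup_{s\to\infty}\frac{\log P_\mu(\|S_s\|\ge\delta s)}{g(s)}
\le-\frac{I_{P_\mu}(\delta L/4)}L .
$$
Let $L\to\infty$.
\end{proof}

\begin{lemma}\label{lem-transfer}
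Let $\alpha$ be $v$-negligible, and let $D_n$ be sets of paths. Then, for almost
every $x$, the sequence $|P_x(X_{T_n+\cdot}\in D_n)-P_\mu(X\in D_n)|$ is
$v$-negligible.
\end{lemma}

\begin{proof}
With $f_n(x)=P_x(X\in D_n)$, the sequence is $|R^nf_n(x)-\mu(f_n)|$. For every $K$,
$$
\int\sum_ne^{Kv_n}|R^nf_n-\mu(f_n)|d\mu\le\sum_ne^{Kv_n}\alpha(n)<\infty .\qedhere
$$
\end{proof}

\subsection{The proof of Theorem \ref{theo-1}}
By Theorem \ref{theo-mix}, (d) is equivalent to $\mathbf{(U}_g\mathbf{)}$. A bounded
$H$ satisfies (ii) and (ii$'$) of Theorem \ref{theo-main}, so
$\mathbf{(U}_g\mathbf{)}$ implies (a) and (b). These imply (a$'$) and (b$'$)
respectively. It remains to prove
$$
\text{(b$'$)}\Rightarrow\text{(a$'$)}\Rightarrow\text{(c)}\Rightarrow
\mathbf{(U}_g\mathbf{)} .
$$
Take $H=\mu(A)-1_A$. For any initial law, \eqref{clock} and the definition of
$\tau_A$ give
\begin{equation}\label{occ}
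\begin{aligned}
P(\tau_A>s)&\le e^{-\mu(A)s/2}+P\big(S_s\ge\mu(A)s/2\big),\\
P(\sigma_A>n)&\le P(\tau_A>n/2)+2e^{-cn}.
\end{aligned}
\end{equation}

\underline{Step 1. (a$'$) implies (c).} This follows from \eqref{occ} and Lemma
\ref{lem-lln}.

\smallskip
\underline{Step 2. (c) implies $\mathbf{(U}_g\mathbf{)}$.}
Suppose that $\mathbf{(U}_g\mathbf{)}$ fails for some $K$. Then for each $i\ge1$ there is a
set $A_i$ with
$$
\mu(A_i^c)\le2^{-i-1},\qquad\sup_ne^{Kg(n)}P_\mu(\sigma_{A_i}>n)>i .
$$
The set $A=\bigcap A_i$ has $\mu(A)\ge1/2$, and $\sigma_A\ge\sigma_{A_i}$ for all $i$.
So $P_\mu(\sigma_A>n)$ is not $g$-negligible. This contradicts (c) and \eqref{occ}.

\smallskip
\underline{Step 3. (b$'$) implies $\mathbf{(U}_v\mathbf{)}$.}
We use the Baire category argument behind Banach's principle. Fix $K>0$. Let
$\mathbb B$ be the Banach space of centred elements of $L^\infty(\mu)$. For an
integer $L$, let $\mathscr C_L$ consist of those $H\in\mathbb B$ for which
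\begin{equation}\label{baire}
P_x(|S_n|>Lb_n)\le e^{-Kv_n}\quad\text{for all integers }n\ge1
\end{equation}
holds on a set of $x$ of measure at least $7/8$. By (b$'$), these sets cover
$\mathbb B$. They are closed. Indeed, let $H_i\to H$ with $H_i\in\mathscr C_L$. The
points $x$ satisfying \eqref{baire} for infinitely many $H_i$ form a set of
measure at least $7/8$. By Fatou's lemma, almost all of them satisfy
\eqref{baire} for $H$.

Hence some $\mathscr C_L$ contains a ball. Taking differences, we find $L'$ with
the following property. For every $H\in\mathbb B$ with $\|H\|_\infty\le1$, there is a
set of measure at least $3/4$ on which $P_x(|S_n|>L'b_n)\le2e^{-Kv_n}$ for all
$n\ge1$. Since $b_n=o(n)$, \eqref{occ} now gives a constant $C$ such that the
functions
$$
\Phi_A(x)=C^{-1}\sup_{n\ge0}e^{Kv_n}P_x(\sigma_A>2n)
$$
satisfy $\mu(\Phi_A>1)\le1/4$ whenever $\mu(A^c)\le1/2$.

By Lemma \ref{lem-prune}, every $A_0$ with $\mu(A_0^c)\le1/4$ contains a set $A$
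with $\mu(A)\ge1/2$ and $\Phi_A\le1$ on $A$. Stationarity gives
$$
P_\mu(\sigma_A>k)-P_\mu(\sigma_A>k+1)=P_\mu(Y_0\in A,\ \sigma_A>k),
$$
and $\sigma_A<\infty$ a.s. by ergodicity. Summing over $k\ge n$, and using
$v_{\lfloor k/2\rfloor}\ge v_k/3$ for $k\ge2$, we get
$$
P_\mu(\sigma_{A_0}>n)\le P_\mu(\sigma_A>n)\le C\sum_{k\ge n}e^{-Kv_{\lfloor k/2\rfloor}}
\le C'e^{-Kv_n/4},
$$
where $C'$ does not depend on $A_0$. As $K$ is arbitrary, $\mathbf{(U}_v\mathbf{)}$
holds.

\smallskip
\underline{Step 4. (b$'$) implies (a$'$).}
By Step 3 and Theorem \ref{theo-mix}, $\alpha$ is $v$-negligible. Fix a bounded
centred $H$. Choose $x$ such that $\mathbf{(T)}$ holds under $P_x$, and such that
Lemma \ref{lem-transfer} applies to the events $\{|S_n|\ge Lb_n\}$ for all integers
$L$. Since $T_n$ is independent of $X$,
$$
P_x\big(|S_{T_n+n}-S_{T_n}|\ge Lb_n\big)\le2e^{-cn}
+2\sup_{n/2\le s\le3n}P_x\big(|S_s|\ge Lb_n/2\big).
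$$
For these $s$ we have $b_s\le3b_n$ and $v_s\ge v_n/2$. Thus
$$
\varlimsup_{n\to\infty}v_n^{-1}\log P_\mu(|S_n|\ge Lb_n)\le-\tfrac12I_{P_x}(L/6).
$$
As $H$ is bounded, we may pass from integer to real times. This gives
$I_{P_\mu}(L+1)\ge\frac12I_{P_x}(L/6)$, so $\mathbf{(T)}$ holds under $P_\mu$. \qed

\subsection{The proof of Corollary \ref{cor-1}}
An exponentially decaying sequence is negligible for every gauge. If $\alpha$ does
not decay exponentially, choose $n_i\uparrow\infty$ with
$\alpha(n_i)\ge\exp(-2^{-i}n_i)$. Put
$$
g_0(s)=\sqrt s+\sum_{i\ge1}2^{-i}\min(s,n_i).
$$
This is a concave gauge. The equation $b_t^2/g_0(b_t)=t$ defines a scale for which
$g(s)=g_0(s)$ when $s\ge b_1$. Since $\log\alpha(n_i)\ge-g_0(n_i)$, condition (d) fails at
this scale. \qed

\subsection{The proof of Theorem \ref{theo-2}}
Conditions $\mathbf{(A_H)}$ and $\mathbf{(A'_H)}$ are (ii) and (ii$'$) of Theorem
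\ref{theo-main}, so they are sufficient. The necessity of $\mathbf{(A_H)}$ follows
from Lemma \ref{lem-lln}.

Suppose that the path MDP holds under a law $P$. Then \eqref{osc} holds under $P$
for the process $(S_{ut}/b_t)_{u\le1}$. Since $b_t/t\to0$, this gives
$\mathbf{(A'_H)}$ when $P=P_\mu$.

Now suppose that the path MDP holds under $P_x$ for almost every $x$. Let $D_n$ be
the event $\{\sup_{s\le2b_n}\|S_s\|>b_n\}$. If $T_n\le2n$, $n$ is large and
$X_{T_n+\cdot}\in D_n$, then the path $(S_{3nu}/b_{3n})_{u\le1}$ oscillates by more than
$1/3$ on an interval of length $\theta_n$. So $P_x(X_{T_n+\cdot}\in D_n)$ is
$v$-negligible. By (d) and Lemma \ref{lem-transfer}, so is $P_\mu(X\in D_n)$. For
$n\le t\le n+1$ we have $b_n\le b_t\le2b_n$, and $\mathbf{(A'_H)}$ follows with $C=1$.
\qed

\subsection{The proof of Theorem \ref{theo-3}}
Let $\Lambda_t=\int_0^tF(X_s)ds$, and let $a(u)\le u$ be its inverse. Put
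$\widetilde X_u=X_{a(u)}$. This is an ergodic $\widetilde\mu$-symmetric Markov
process. On bounded functions, its Dirichlet form is $\mathscr E/\mu(F)$, with the
same domain \cite[\S5.2]{CF}. The map $H\mapsto H/F$ takes the class in the
theorem onto the bounded $\widetilde\mu$-centred functions. The corresponding
integrals are related by $\widetilde S_u=S_{a(u)}$.

\smallskip
\underline{Step 1. Reduction to $\widetilde X$.}
We show that the MDP holds on the class if and only if $\widetilde X$ satisfies
the conditions of Theorem \ref{theo-1}.

Assume the MDP on the class. Then $X$ satisfies (a). Theorem \ref{theo-2}, applied
to $F-\mu(F)$, shows that $P_\mu(\Lambda_s>Cs)$ is $g$-negligible for some $C$. So
every $H$ in the class satisfies $\mathbf{(A'_H)}$, and obeys the path MDP from
almost every $x$. Since $|\widetilde S_t|\le\sup_{s\le t}|S_s|$, the process
$\widetilde X$ satisfies (b$'$).

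Conversely, let $\widetilde X$ satisfy these conditions, and put $r=2\mu(F)$. Note
that $P_\mu\le\mu(F)P_{\widetilde\mu}$. We have
$\{\Lambda_t>rt\}=\{a(rt)<t\}$, where
$$
a(rt)=\int_0^{rt}\frac{du}{F(\widetilde X_u)}
$$
has $P_{\widetilde\mu}$-mean $2t$. By Lemma \ref{lem-lln} for $\widetilde X$, this event
has $v$-negligible probability. Outside it,
$|S_t|\le\sup_{u\le rt}|\widetilde S_u|$. So the path MDP for $\widetilde X$ gives
$\mathbf{(T)}$ under $P_\mu$ for every $H$ in the class. Thus $X$ satisfies (a$'$).
Lemma \ref{lem-lln} and Theorem \ref{theo-2} now give the MDP on the class.

\smallskip
\underline{Step 2. Condition (d) for $\widetilde X$.}
We drop the tildes and the harmless factor $\mu(F)$. The comparison of $\beta$ with
$\alpha$ follows \cite{RW}. Let $|f|\le1$ and $\Var f>0$. By the spectral theorem,
the bound $(1+\lambda)^{-1}\ge e^{-\lambda}$ and Jensen's inequality,
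\begin{equation}\label{jensen}
2\alpha(n)\ge\Var(R^nf)\ge\Var(f)\exp\big(-2n\mathscr E(f)/\Var f\big).
\end{equation}

Assume (d), and fix $L\ge K$. For $n=\lfloor b_t\rfloor$ and large $t$ we have
$2\alpha(n)\le e^{-3Lv_t}$. By \eqref{jensen}, either $\Var f\le e^{-Kv_t}$ or
$\mathscr E(f)\ge L\theta_t\Var f$. So $\theta_t\beta(e^{-Kv_t})\le1/L$, which proves
\eqref{wpi}.

Conversely, assume \eqref{wpi}. For large $t$, the function $y(s)=\Var(P^{(s)}f)$
satisfies
$$
y'=-2\mathscr E(P^{(s)}f)\le-4K\theta_t\,(y-e^{-Kv_t}).
$$
Hence $y(s)\le2e^{-Kv_t}$ for $s\ge b_t/4$. Now (d) follows from \eqref{semi}.

Finally, $\beta(0)<\infty$ implies \eqref{wpi} at every scale. If the MDP holds on
the class at every scale, then $\alpha(n)\le Ce^{-cn}$ by Step 1 and Corollary
\ref{cor-1}. Letting $n\to\infty$ in \eqref{jensen}, we get
$\mathscr E(f)\ge\frac c2\Var f$. \qed

\section{A statistical application}\label{sec-5}

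Let $f$ and $w\ge0$ be bounded functions with $\mu(w)=1$. The parameter
$\vartheta=\mu(wf)$ is estimated from one trajectory by
$$
\widehat\vartheta_t=\int_0^t(wf)(X_s)ds\Big/\int_0^tw(X_s)ds .
$$
Its error equals $S_t/\int_0^tw(X_s)ds$ with $H=w(f-\vartheta)$. Assume \eqref{hit}.
By the MDP for $w-1$, the denominator divided by $t$ converges to $1$ outside
events of $v$-negligible probability. So, if $Q>0$, then for almost every $x$ and
all $\delta>0$,
$$
\lim_{t\to\infty}\frac1{v_t}\log
P_x\Big(|\widehat\vartheta_t-\vartheta|>\frac{\delta b_t}t\Big)=-\frac{\delta^2}{2Q}.
$$
Condition \eqref{hit} cannot be weakened. If it fails, then (b$'$) fails. So, already
for $w=1$, there are a bounded $f$ and a set of initial points of positive
measure from which no bound of the form $\exp(-c\delta^2v_t)$ holds
asymptotically for all $\delta$.

\appendix
\section{Hitting times of large sets}\label{sec-A}

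The first result shows that hitting times of large sets determine the rate of
mixing.

\begin{theorem}\label{theo-mix}
For every gauge $\gamma$, condition $\mathbf{(U_\gamma)}$ holds if and only if $\alpha$
is $\gamma$-negligible.
\end{theorem}

\begin{lemma}\label{lem-prune}
Let $\Phi_A$ be functions with values in $[0,\infty]$, indexed by sets. Assume

{\rm 1)} $\Phi_A\ge\Phi_B$ if $A\subset B$, and $\Phi_{A_n}\uparrow\Phi_A$ if
$A_n\downarrow A$;

{\rm 2)} $\mu(\Phi_A>1)\le\eps/2$ whenever $\mu(A^c)\le\eps$.

\noindent Then every $A_0$ with $\mu(A_0^c)\le\eps/2$ contains a set $A$ such that
$\mu(A^c)\le\eps$ and $\Phi_A\le1$ on $A$.
\end{lemma}

Put
$$
\mathscr D(u)=\mu\big(u(u-Ru)\big)=\tfrac12E_\mu\big(u(Y_1)-u(Y_0)\big)^2 .
$$

\begin{lemma}\label{lem-gap}
Assume $\mathbf{(U_\gamma)}$. For every $\delta>0$ there is $B<\infty$ such that
$$
\|u\|_2^2\le B\,\mathscr D(u)+\delta\|u\|_4^2\quad\text{for all centred }u\in L^4(\mu).
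$$
\end{lemma}

\noindent{\it The proof of Lemma \ref{lem-prune}.}
Put $A_{n+1}=A_0\cap\{\Phi_{A_n}\le1\}$. By 1) and induction, the sets $A_n$
decrease. By 2) and induction, $\mu(A_n^c)\le\eps$ for all $n$. On $A=\bigcap A_n$ we
have $\Phi_{A_n}\le1$ for all $n$, and so $\Phi_A\le1$. \qed

\medskip
\noindent{\it The proof of Lemma \ref{lem-gap}.}
Suppose the claim is false. Then there are centred $u_i$, bounded in $L^4(\mu)$,
with $\|u_i\|_2=1$ and $\mathscr D(u_i)\to0$. Along a subsequence, their laws
converge to a law with mean $0$ and variance $1$. Choose a point $z$ which is not
an atom of this law, and such that $(z,\infty)$ has mass $p\in(0,1)$.

Put $D_i=\{u_i>z\}$ and $\partial(D)=P_\mu\big(1_D(Y_0)\ne1_D(Y_1)\big)$. For every
$r>0$,
$$
\partial(D_i)\le\mu(|u_i-z|\le r)+2\mathscr D(u_i)/r^2 .
$$
Hence $\partial(D_i)\to0$. Every weak limit point of $1_{D_i}$ in $L^2(\mu)$ is
therefore $R$-invariant, and equals $p$ by ergodicity. So for a fixed set $D$,
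$$
\mu(D\cap D_i)\to p\,\mu(D),\qquad\partial(D\cap D_i)\le\partial(D)+o(1).
$$
By induction, for each $k$ there are sets $D$ with $\mu(D)$ arbitrarily close to
$p^k$ and $\partial(D)$ arbitrarily small. This is the argument of \cite{JS}.

Take $\eps$ from $\mathbf{(U_\gamma)}$ with $K=1$, and $k$ with $p^k<\eps$. We have
$$
P_\mu(\sigma_{D^c}>n)\ge\mu(D)-n\,\partial(D).
$$
So for every $n$ there is $D$ with $\mu(D)\le\eps$ and
$P_\mu(\sigma_{D^c}>n)\ge p^k/2$. This contradicts $\mathbf{(U_\gamma)}$. \qed

\medskip
\noindent{\it The proof of Theorem \ref{theo-mix}.}
Fix $K>0$ and put $w(n)=e^{K\gamma(n)}$. This sequence is nondecreasing. It
satisfies $w(0)=1$, $w(n+k)\le w(n)w(k)$ and $w(n)/w(n-1)\to1$.

\smallskip
\underline{Step 1. From hitting to mixing.}
By $\mathbf{(U_\gamma)}$, there are $\eps\in(0,1)$ and $C_0$ such that
$$
E_\mu\big[\sigma_A^2w(\sigma_A)^2\big]\le C_0^2\quad\text{whenever }\mu(A^c)\le\eps .
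$$
Let $f$ be centred with $|f|\le1$. Fix $N$ and put
$$
u_n=R^nf,\qquad W=\sum_{n=0}^Nw(n)u_n^2,\qquad\Sigma=\mu(W).
$$
It suffices to bound $\Sigma$ independently of $f$ and $N$. We may assume
$\Sigma\ge1$.

The set $A=\{W\le\Sigma/\eps\}$ has $\mu(A^c)\le\eps$. Write $\sigma=\sigma_A$. Stop the
martingale $(u_{n-k}(Y_k))_{k\le n}$ at $\sigma\wedge n$. Jensen's inequality gives
$$
u_n(x)^2\le E_x\big[u_{n-\sigma}(Y_\sigma)^2;\ \sigma\le n\big]+P_x(\sigma>n).
$$
Multiply by $w(n)$ and sum over $n\le N$. Since $Y_\sigma\in A$,
$$
W(x)\le E_x\big[w(\sigma)W(Y_\sigma)\big]+E_x\big[\sigma w(\sigma)\big]
\le\frac{2\Sigma}\eps E_x\big[\sigma w(\sigma)\big].
$$
Therefore
\begin{equation}\label{W2}
\|W\|_2\le2C_0\Sigma/\eps .
\end{equation}

Next, $u=Ru-\mathscr LRu$ and $\mathscr L$ is dissipative, so
$\mu(uRu)\ge\|Ru\|_2^2$. Thus $\mathscr D(u_n)\le\|u_n\|_2^2-\|u_{n+1}\|_2^2$. Summing by
parts, we find that for every $\eta>0$,
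\begin{equation}\label{energy}
\sum_{n=0}^Nw(n)\mathscr D(u_n)\le1+\sum_{n=1}^N\big(w(n)-w(n-1)\big)\|u_n\|_2^2
\le C_\eta+\eta\Sigma,
\end{equation}
where $C_\eta$ depends only on $w$ and $\eta$.

Apply Lemma \ref{lem-gap} to $u=\sum_{n\le N}\pm\sqrt{w(n)}\,u_n$, with independent
symmetric signs, and average over the signs. The average of $u^4$ is at most
$3W^2$, so the average of $\|u\|_4^2$ is at most $2\|W\|_2$. By \eqref{W2} and
\eqref{energy},
$$
\Sigma\le B(C_\eta+\eta\Sigma)+4\delta C_0\Sigma/\eps .
$$
Choose $\delta=\eps/(16C_0)$, and then $\eta=1/(4B)$. This gives $\Sigma\le2BC_\eta$.
Hence $\alpha(n)^2\le Ce^{-K\gamma(n)}$ for some $C$, and $K$ was arbitrary.

\smallskip
\underline{Step 2. From mixing to hitting.}
Let $\alpha$ be $\gamma$-negligible, and put $s_k=\sum_{i=0}^kw(i+1)$. Then
$$
s_k\sum_{i>k}w(i+1)\alpha(i)\le\frac{k+1}{w(k+1)}\sum_{i>k}w(i+1)^3\alpha(i)\to0 .
$$
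Fix $k$ for which the left side is at most $1/8$, and put $\eps=1/(4s_k)$. Let
$\mu(A^c)\le\eps$. Starting from $h_0=1$, define
$$
A_n=A\cap\Big\{h_n\le\frac1{\eps w(n)}\Big\},\qquad f_n=h_n1_{A_n},\qquad
h_{n+1}=R(h_n-f_n).
$$
Since $A_n\subset A$, induction gives $h_n(x)\ge P_x(\sigma_A>n)$. So it suffices to
show that $p_n:=\mu(h_n)$ is at most $1/w(n)$.

This holds for $n=0$. Assume it for all indices up to $n$. Then $D=A_n^c$ has
$\mu(D)\le2\eps$, by Markov's inequality. The recursion gives
$h_n=1-\sum_{i=1}^nR^if_{n-i}$, and therefore
$$
p_{n+1}=\int_Dh_nd\mu=\mu(D)p_n+\sum_{i=1}^n\int_D\big(\mu(f_{n-i})-R^if_{n-i}\big)d\mu .
$$
The $i$th integral has two upper bounds. Since $f_{n-i}\ge0$, it is at most
$\mu(D)p_{n-i}\le2\eps/w(n-i)$. Since $f_{n-i}\le1/(\eps w(n-i))$, it is at most
$\alpha(i)/(\eps w(n-i))$. Use the first bound for $i\le k$ and the second for $i>k$.
As $w(n+1)\le w(i+1)w(n-i)$, we obtain
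$$
w(n+1)p_{n+1}\le2\eps s_k+\frac1\eps\sum_{i>k}w(i+1)\alpha(i)\le\frac12+\frac12 .
$$
This completes the induction and proves $\mathbf{(U_\gamma)}$. \qed

\end{document}
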